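\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}

\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Cay}{\mathscr{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\bar{\varphi}}

\begin{document}
\begin{frontmatter}
\title{On Cayley graphs of $(\Z,+,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Nathanson asked for conditions under which two infinite generating sets of $\Z$ give quasi-isometric word metrics. We first consider the regular sequences $(r_n)$ of Lambotte and Point. We prove that the Cayley graph of such a sequence is quasi-isometric to the infinite hypercube if and only if $\lim r_{n+1}/r_n$ is a Pisot number, and that the two graphs are then bi-Lipschitz equivalent. We also show that Nathanson's problem has no Borel solution in general: quasi-isometry of Cayley graphs of $\Z$ is a complete analytic equivalence relation.
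\end{abstract}
\end{frontmatter}

\section*{Introduction}
For a set $A$ of positive integers, let $\Cay_A$ be the group generated by $A$, with its word metric. All finite sets give the same space up to quasi-isometry, but little is known for infinite sets. M. Nathanson \cite{Nat1} proved that the identity map between the spaces given by the powers of $a$ and by the powers of $b$ is bi-Lipschitz only when $a$ and $b$ are multiplicatively dependent, and he recorded R. Schwartz's question whether these spaces are quasi-isometric. They were studied further in \cite{BLPY} and \cite[Section 9.3]{LV}. L. Sch\"afer and F. Vigolo \cite{SV} found an invariant for them as coarse groups, but it applies only to maps that coarsely respect addition. In \cite[Problem 5]{Nat2}, Nathanson posed the general problem: find necessary and sufficient conditions on infinite generating sets $A$ and $B$ of $\Z$ for $\Cay_A$ and $\Cay_B$ to be quasi-isometric.

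We approach this problem with an idea from model theory. Q. Lambotte and F. Point \cite{LP} introduced \emph{regular} sequences (Definition \ref{def-regular}) in order to build superstable expansions of $(\Z,+,0)$. Their key observation is that dividing a linear equation between the terms by its largest term forces that equation to come from the recurrence, with finitely many exceptions. For us these equations are the short loops of a Cayley graph. The outcome is a geometric characterization of Pisot numbers. Let $H$ be the infinite hypercube, that is, the set of finite subsets of $\N$ with the metric $|B\triangle B'|$.

\begin{theoremi}[Theorem \ref{thm-pisot}]\label{thm-A}
Let $R=(r_n)$ be regular and let $\theta=\lim r_{n+1}/r_n$. If $\theta$ is a Pisot number, then $\Cay_R$ is bi-Lipschitz equivalent to $H$. Otherwise $\Cay_R$ is not quasi-isometric to $H$.
\end{theoremi}

So the Fibonacci, Pell and Tribonacci sequences all give the same space, while no sequence attached to a Salem number gives that space. Geometric progressions, the subject of Schwartz's question, are the case of degree one, where ordinary digit expansions are available. Most of the work goes into higher degrees and into the converse.

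For arbitrary generating sets, we show that the classification asked for by Nathanson is as hard as an analytic classification problem can be.

\begin{theoremi}[Theorem \ref{thm-complete}]\label{thm-B}
The relation ``$\Cay_A$ and $\Cay_B$ are quasi-isometric'', on infinite generating sets of $\Z$, is a complete analytic equivalence relation.
\end{theoremi}

In particular, no Borel condition on the pair $(A,B)$ is necessary and sufficient. By \cite{FLR}, the problem has the same complexity as the classification of separable Banach spaces up to isomorphism.

The paper is organized as follows. Section \ref{sec-regular} contains the proof of Theorem \ref{thm-A}. The relations of a recurrent regular sequence are spanned by the columns of a band matrix, which is invertible on $\ell^1$ in the Pisot case. We show that the cokernel of any such matrix is bi-Lipschitz equivalent to $H$, as soon as infinitely many generators survive in it (Theorem \ref{thm-coker}). In the other cases, either loops are too hard to fill or the metric violates a Fourier inequality.

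Section \ref{sec-general} contains the proof of Theorem \ref{thm-B}. We attach to a tree an infinite-dimensional torus, realize it as a Cayley graph of $\Z$, and recover branches of the tree from winding numbers. Here again the argument rests on a separation of scales.

Several tools come from elsewhere. We use the decomposition method of A. Pe{\l}czy\'nski \cite{Pel}, which G. Domat, H. Hoganson and R. Lyman applied to show that the infinite Hamming graphs over finite alphabets are bi-Lipschitz equivalent \cite[Theorem 4.8]{DHL}. Lemma \ref{lem-HY} uses Pitman's transform \cite{Pit}, or bracket matching, whose Lipschitz properties were exploited in \cite{BCS}. Lemma \ref{lem-sets} is a variant of the saturation of covers used for Nagata dimension \cite{LS}. The Salem case combines the absence of homoclinic points \cite{LiS} with a Fourier argument in the spirit of \cite{KN}. Section \ref{sec-general} follows the method of V. Ferenczi, A. Louveau and C. Rosendal \cite{FLR}, and Lemma \ref{lem-realize} adapts the monothetic groups of S. Rolewicz \cite{Rol}. For the complexity of quasi-isometry of finitely generated groups, see \cite{Tho}.

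\subsection*{Notation and convention}
We have $0\in\N$. The word length of $x$ in $\Cay_A$ is $|x|_A$. Dividing $A$ by its greatest common divisor does not change $\Cay_A$, so we assume that $A$ generates $\Z$.

Two metric spaces are \emph{quasi-isometric} if there are maps $f,g$ between them and a constant $c$ such that both maps send points at distance $D$ to points at distance at most $cD+c$, and $gf$, $fg$ are within $c$ of the identity. Between connected graphs, such maps are Lipschitz. We write $X\cong X'$ if there is a bi-Lipschitz bijection from $X$ to $X'$.

Products carry the sum metric. If $X$ is pointed, $X^{(\omega)}$ is the space of sequences that are eventually equal to the base point, again with the sum metric. We let $Y=\Z^{(\omega)}\subset\ell^1=\ell^1(\N,\R)$, with norm $\|\cdot\|$ and basis $(e_n)$. We identify $Y$ with $\Z[t]$ by $e_n=t^n$.

A \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$.

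\section{The Cayley graph of a regular sequence}\label{sec-regular}
\begin{definition}[\cite{LP}]\label{def-regular}
A strictly increasing sequence $R=(r_n)$ of positive integers is \emph{regular} if $r_{n+1}/r_n$ has a limit $\theta\in(1,\infty]$ and, in case $\theta$ is algebraic, $R$ satisfies the linear recurrence given by the minimal polynomial of $\theta$.
\end{definition}

The following examples represent the cases that we shall meet:
\begin{itemize}
\item $1,2,3,5,\ldots$, with $r_{n+2}=r_{n+1}+r_n$, where $\theta$ is a Pisot number;
\item $((n+1)!)$ and $(\lfloor\pi^n\rfloor)$, where $\theta$ is infinite or transcendental;
\item $1,5,32,\ldots$, with $r_{n+2}=5r_{n+1}+7r_n$, where two roots lie outside the unit circle;
\item $1,2,4,7,\ldots$, with $r_{n+4}=r_{n+3}+r_{n+2}+r_{n+1}-r_n$, where $\theta$ is a Salem number.
\end{itemize}

\begin{theorem}\label{thm-pisot}
For a regular sequence $R$, the following are equivalent:
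\begin{enumerate}
\item $\theta$ is a Pisot number;
\item $\Cay_R\cong H$;
\item $\Cay_R$ is quasi-isometric to $H$.
\end{enumerate}
\end{theorem}

For the rest of this section we fix a regular sequence $R$. Let $\ev:Y\to\Z$ be the homomorphism $t^n\mapsto r_n$. Its kernel $K$ is the group of \emph{relations}, and $\Cay_R$ is $Y/K$ with the quotient metric.

\subsection{The relations of a regular sequence}
When $\theta$ is algebraic, we let $P=\sum_{i=0}^dp_it^i$ be its monic minimal polynomial and $\theta_1=\theta,\theta_2,\ldots,\theta_d$ the roots of $P$.

\begin{lemma}\label{lem-integral}
If $\theta$ is algebraic, then $P\in\Z[t]$, and there are non-zero complex numbers $\alpha_i$ such that $\ev(y)=\sum_i\alpha_iy(\theta_i)$ for all $y\in Y$.
\end{lemma}
\begin{proof}
The vectors $(r_n,\ldots,r_{n+d-1})$ generate a non-zero subgroup of $\Z^d$ that is stable under the companion matrix of $P$. Since $P$ is irreducible, this subgroup has rank $d$. So the matrix preserves a lattice and $P\in\Z[t]$. The roots are simple, so $r_n=\sum_i\alpha_i\theta_i^n$. No $\alpha_i$ vanishes, because the vectors above span a space of dimension $d$.
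\end{proof}

In this case, division by $P$ gives $K=K_0\oplus PY$, where $K_0$ is the group of relations of degree less than $d$. It has rank $d-1$. Let $Le_0,\ldots,Le_{d-2}$ be a basis of $K_0$ and put
\[Le_n=t^{n-d+1}P\qquad(n\ge d-1).\]
This defines an isomorphism $L:Y\to K$. Its matrix has bounded entries and $L_{nk}=0$ for $|n-k|>d$, so $L$ is also a bounded operator on $\ell^1$.

The next proposition is the form in which we use the analysis of equations in \cite[Section 1.1]{LP}. The proof is theirs.

\begin{proposition}\label{prop-short}
Let $c\in\N$ and $K_{\le c}=\{y\in K\mid\|y\|\le c\}$. If $\theta$ is infinite or transcendental, then $K_{\le c}$ is finite. If $\theta$ is algebraic, then $\|L^{-1}y\|$ is bounded on $K_{\le c}$.
\end{proposition}
\begin{proof}
Consider infinitely many distinct $y_j\in K_{\le c}$. Their degrees $n_j$ tend to infinity. After passing to a subsequence, we can write
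\[y_j=t^{n_j-m}F+y_j',\]
where $F\ne0$ is a fixed integer polynomial of degree $m$, $n_j-\deg y'_j\to\infty$ and $\|y'_j\|<c$. Divide the equation $\ev(y_j)=0$ by $r_{n_j}$ and take the limit. If $\theta=\infty$, we find that the leading coefficient of $F$ is zero, which is absurd. Otherwise we find $F(\theta)=0$. This proves the first statement.

If $\theta$ is algebraic, then $P$ divides $F$. So $y'_j\in K_{\le c-1}$ and $\|L^{-1}(y_j-y_j')\|=\|F/P\|$. By induction on $c$, we cannot have $\|L^{-1}y_j\|\to\infty$.
\end{proof}

\begin{lemma}\label{lem-invertible}
If $\theta$ is a Pisot number, then $L$ is invertible on $\ell^1$.
\end{lemma}
\begin{proof}
View $\ell^1$ as an algebra of power series. The element $t-\theta$ is a unit. If $|a|<1$, an absolutely summable series vanishing at $a$ is $t-a$ times another such series. Hence multiplication by $P$ is injective, and its image is the kernel of
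\[f\mapsto(f(\theta_2),\ldots,f(\theta_d)).\]
This map has real rank at most $d-1$. It is injective on the $(d-1)$-dimensional space $K_0\otimes\R$: by Lemma \ref{lem-integral}, an element of that space vanishing at $\theta_2,\ldots,\theta_d$ also vanishes at $\theta$, and its degree is less than $d$. So $\ell^1=(K_0\otimes\R)\oplus P\ell^1$, and $L$ is bijective.
\end{proof}

\subsection{Factors of the hypercube}
Both $H$ and $Y$ are isometric to their own powers $H^{(\omega)}$ and $Y^{(\omega)}$. If $V$ is one of them and $V\cong X\times W$, then $V\cong X^{(\omega)}\times W^{(\omega)}$, for suitable base points. Therefore
\begin{equation}\label{eq-swindle}
V\cong X\times W\quad\text{implies}\quad V\cong V\times X\ \text{ and }\ V\cong V\times X^{(\omega)}.
\end{equation}

\begin{lemma}\label{lem-HY}
We have $H\cong H\times Y$.
\end{lemma}
\begin{proof}
The map $(a,b)\mapsto(a-b,\min\{a,b\})$ shows that $\N^2\cong\Z\times\N$. Hence $\N^{(\omega)}\cong Y\times\N^{(\omega)}$. By \eqref{eq-swindle}, it is enough to show that $H\cong W\times\N$ for some $W$.

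For $B\in H$, consider the walk $S_B(n)=2|B\cap[0,n)|-n$ and its running maximum $M_B(n)=\max_{j\le n}S_B(j)$. Let $W=\{D\in H\mid S_D\le0\}$. Send $B$ to $(D,m)$, where $m=\max S_B$ and $D$ is obtained by deleting from $B$ those $n$ with $M_B(n+1)>M_B(n)$. Then $S_D=S_B-2M_B$, so $D\in W$.

Put $J_D(n)=\min_{j\ge n}(-S_D(j))$. We have $-S_D(j)\ge M_B(j)$, with equality just before each increase of $M_B$. Thus $M_B=\min\{m,J_D\}$, and our map is injective. Conversely, take any $(D,m)\in W\times\N$. The function $J_D$ increases from $0$ to $\infty$ by unit jumps. If it jumps between $n$ and $n+1$, then $n\notin D$ and $J_D=-S_D$ at $n$ and $n+1$. Add the first $m$ such $n$ to $D$. The resulting set $B$ has walk $S_D+2\min\{m,J_D\}$ and running maximum $\min\{m,J_D\}$. So our map is bijective.

Adding a point $k$ to $B$ raises $S_B$ by $2$ after time $k$. The change in $M_B$ is then a non-decreasing function with values in $\{0,1,2\}$. So $m$ changes by at most $2$ and $D$ by at most three points.

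In the same way, adding a point to $D$ lowers $J_D$ by a non-decreasing function with values in $\{0,1,2\}$. So the set of jumps changes by at most two points, and $B$ by at most five. Changing $m$ by $1$ changes $B$ by one point. As $W$ is closed under subsets, any two of its elements are joined inside $W$ by a geodesic of $H$. Hence the inverse map is Lipschitz too.
\end{proof}

\subsection{Cokernels of band matrices}
This subsection does not involve $R$. Its aim is the following result.

\begin{theorem}\label{thm-coker}
Let $L=(L_{nk})_{n,k\in\N}$ be an integer matrix with bounded entries, such that $L_{nk}=0$ for $|n-k|>b$. Assume that $L$ is invertible on $\ell^1$ and that $e_k\notin LY$ for infinitely many $k$. Then $X=Y/LY$, with the quotient metric, satisfies $X\cong H$.
\end{theorem}

Let $\Phi=L^{-1}$ and $\varphi_k=\Phi e_k$. We identify $X$ with $\Phi Y/Y$. The elements of a coset $x\in X$ are called its \emph{lifts}. The metric of $X$ is the word metric for the classes $\bphi_k$ of the vectors $\varphi_k$. We start with a standard estimate.

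\begin{lemma}\label{lem-decay}
There are $C\ge1$ and $0<\rho<1$ with the following properties.
\begin{enumerate}
\item $|\varphi_k(n)|\le C\rho^{|n-k|}$ for all $n,k$.
\item Let $\eta\in\ell^1$. If $L\eta$ vanishes on $[0,p)$, then
$|\eta(n)|\le C\rho^{|n-p|}\max_{|j-p|\le2b}|\eta(j)|$
for all $n<p$. If $L\eta$ vanishes on $(p,\infty)$, the same holds for all $n>p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the diagonal matrix with entries $\exp(\delta\min\{|n-k|,N\})$, $n\in\N$. Then $\|DLD^{-1}-L\|\le(e^{\delta b}-1)\|L\|$. For a small $\delta>0$, independent of $k$ and $N$, we get $\|D\Phi D^{-1}\|\le2\|\Phi\|$. Apply this to $e_k$ and let $N\to\infty$ to obtain the first point.

For the second, let $\eta'$ be the restriction of $\eta$ to $[0,p)$, or to $(p,\infty)$, extended by zero. Then $L\eta'$ is supported in $[p-b,p+b]$, and its entries are bounded by a constant times $\max_{|j-p|\le2b}|\eta(j)|$. Apply the first point to $\eta'=\Phi L\eta'$ and enlarge $C$.
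\end{proof}

We now fix three constants. Let $w\ge2b$ be an integer such that $\sum_{|n-k|>w}|\varphi_k(n)|\le1/(2\|L\|)$ for all $k$. Let $\eps=1/(40(2w+1)\|L\|)$. Let $M>2w$ be an integer such that
\begin{equation}\label{eq-M}
C\rho^{M-w}(C+9\eps)\le\eps/2\qquad\text{and}\qquad C\rho^{M/2-w}\le\eps/2.
\end{equation}
For $q\ge w$, put $W_q=[q-w,q+w]$ and $|\xi|_q=\max_{n\in W_q}|\xi(n)|$. Distances \emph{at $q$} are measured with $|\cdot|_q$. Note that
\begin{equation}\label{eq-far}
|\varphi_k|_q\le\eps/2\qquad\text{whenever }|k-q|\ge M/2.
\end{equation}

\subsubsection{Sets that are rarely crossed}
Adding $\bphi_k$ moves every coordinate a little, so it may cross the boundaries of many balls. We deform the balls to prevent this.

\begin{definition}
A \emph{system of islands} consists of a set $Q$ of integers $q\ge w$, pairwise at least $M$ apart, and of non-empty finite sets $Z_q\subset\R^{W_q}$, $q\in Q$. We require that $Z_q$ has diameter at most $C$, and that its distance to $Z_q+v$ exceeds $10\eps$ for every non-zero $v\in\Z^{W_q}$. The elements of $Q$ are called \emph{sites}.

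A \emph{step} is a pair $(\xi,\xi\pm\varphi_k)$ with $\xi\in\Phi Y$. It is \emph{anchored} at the site $p$ if, for some $v\in\Z^{W_p}$, both of its ends are within $3\eps$ of $Z_p+v$ at $p$. It is \emph{screened} from the site $q$ if it is anchored at some $p$ with $q<p\le k$ or $k\le p<q$. We then call $p$ a \emph{witness}.
\end{definition}

These notions are invariant under reversing a step and under translation by $Y$.

\begin{lemma}\label{lem-chain}
If $\xi_0,\ldots,\xi_m$ is a chain of steps screened from $q$, then $|\xi_m-\xi_0|_q\le\eps$.
\end{lemma}
\begin{proof}
Choose a witness for each step. Call the step a right step if its witness is larger than $q$, and a left step otherwise.

First consider a chain made only of right steps, but allow $4\eps$ instead of $3\eps$ in the definition of anchoring. We claim that its total displacement $\eta$ satisfies $|\eta(n)|\le\eps/2$ for all $n\le q+w$. We use induction on the number of sites between $q$ and the largest witness, the empty chain being trivial.

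Let $p$ be the first site after $q$, and cut the chain at the steps with witness $p$. By induction, each remaining piece has displacement at most $\eps/2$ at $p$. So the translates $Z_p+v$ used by two successive steps with witness $p$ are at distance at most $8\eps+\eps/2$, and they coincide. It follows that $|\eta|_p\le C+9\eps$. Moreover $L\eta$ is supported in $[p,\infty)$. The claim now follows from Lemma \ref{lem-decay} and \eqref{eq-M}. Symmetrically, a chain of left steps has displacement at most $\eps/2$ at every $n\ge q-w$.

In the general case, let $\eta_j^+$ and $\eta_j^-$ be the sums of the displacements of the right and of the left steps among the first $j$. We show by induction on $j$ that they obey the two bounds just obtained. Say that the $j$th step is a right step, so that $\eta_j^-=\eta_{j-1}^-$. For $i\le j$, the vector $\xi_0+\eta_i^+=\xi_i-\eta_i^-$ is within $\eps/2$ of $\xi_i$ at every site larger than $q$. So these vectors form a chain of right steps with tolerance $4\eps$, and the claim applies. The other case is symmetric. Finally $\xi_m-\xi_0=\eta_m^++\eta_m^-$.
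\end{proof}

\begin{lemma}\label{lem-sets}
Given a system of islands and points $z_q\in Z_q$, there are sets $U_q\subset X$, $q\in Q$, such that:
\begin{enumerate}
\item every $x$ with a lift within $\eps$ of $z_q$ at $q$ belongs to $U_q$, and every $x\in U_q$ has a lift within $2\eps$ of $z_q$ at $q$;
\item the two ends of a step screened from $q$ are both in $U_q$ or both outside $U_q$;
\item for all $x$ and $k$, at most three of the sets $U_q$ contain exactly one of $x$ and $x+\bphi_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_q$ consist of the classes of those vectors that are joined, by a chain of steps screened from $q$, to a vector within $\eps$ of $z_q$ at $q$. The second point is clear, and the first follows from Lemma \ref{lem-chain}.

Suppose that $U_p$ contains exactly one of $x$ and $x+\bphi_k$, and that $|p-k|\ge M/2$. By \eqref{eq-far} the corresponding step is anchored at $p$. So it is screened from all sites that lie beyond $p$, as seen from $k$. Hence there is at most one such $p$ on each side of $k$. There is also at most one site with $|p-k|<M/2$.
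\end{proof}

\subsubsection{A Lipschitz section}
\begin{proposition}\label{prop-section}
We have $Y\cong Y\times X$.
\end{proposition}
\begin{proof}
Let $z^1=0,z^2,\ldots,z^h$ be an $\eps$-net of $[0,1)^{2w+1}$ for the maximum norm. For each $j\le h$ and each residue class modulo $M$, apply Lemma \ref{lem-sets} to the integers $q\ge w$ in that class, with $Z_q=\{z^j\}$. We obtain sets $U_q^j$ for all $q\ge w$, and $U_q^1,\ldots,U_q^h$ cover $X$. Let $j_q(x)$ be the least $j$ with $x\in U_q^j$.

Let $\xi$ be a lift of $x$. For $q\ge w$, let $\sigma(x)(q)$ be the unique element of $\xi(q)+\Z$ within $2\eps$ of the middle entry of $z^{j_q(x)}$. For $q<w$, let it be the fractional part of $\xi(q)$. For large $q$ we have $|\xi|_q\le\eps$, so $j_q(x)=1$ and $\sigma(x)(q)=\xi(q)$. Thus $\sigma(x)$ is a lift of $x$, and its entries are bounded by $2$.

The vector $v=\sigma(x+\bphi_k)-\sigma(x)-\varphi_k$ belongs to $Y$, and its entries are bounded by $C+4$. Suppose that $q\ge w$, $j_q(x)=j_q(x+\bphi_k)$ and $|\varphi_k(q)|<1/2$. Then $|v(q)|<1$, so $v(q)=0$. By Lemma \ref{lem-sets}, this covers all but at most $w+3hM+2\|\Phi\|$ values of $q$. So $\sigma:X\to\ell^1$ is Lipschitz.

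Therefore $s=L\sigma$ is a Lipschitz section of the quotient map $y\mapsto\bar y$ from $Y$ to $X$. The map $y\mapsto(\bar y,y-s(\bar y))$ shows that $Y\cong X\times LY$, and we conclude by \eqref{eq-swindle}.
\end{proof}

\subsubsection{Splitting off a hypercube}
\begin{proposition}\label{prop-split}
We have $X\cong X\times H$.
\end{proposition}
\begin{proof}
Let $Q$ be an infinite set of integers $q\ge w$ with $e_q\notin LY$, pairwise at least $M$ apart. For $q\in Q$, the vector $\varphi_q$ is at distance more than $10\eps$ from $\Z^{W_q}$ at $q$. Indeed, otherwise some $v\in Y$ satisfies
\[\|\varphi_q-v\|\le10\eps(2w+1)+1/(2\|L\|)<1/\|L\|,\]
and then $\|e_q-Lv\|<1$, so $e_q=Lv$. Hence the sets $Z_q=\{0,\varphi_q|_{W_q}\}$ form a system of islands. Let $U_q$ be given by Lemma \ref{lem-sets}, with $z_q=0$. The sets $U_q$ and $U_q+\bphi_q$ are disjoint. Define $\tau_q(x)$ to be $0$ on the first, $1$ on the second, and $*$ elsewhere. These functions have three properties.
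\begin{enumerate}
\item[(a)] For each $x$, we have $\tau_q(x)=0$ for all but finitely many $q$.
\item[(b)] If $\tau_p(x)=0$, then $\tau_p(x+\bphi_p)=1$, and $\tau_q(x+\bphi_p)=\tau_q(x)$ for all $q\ne p$.
\item[(c)] For all $x$ and $k$, we have $\tau_q(x+\bphi_k)\ne\tau_q(x)$ for at most three $q$.
\end{enumerate}
Property (a) holds because lifts tend to zero. For (b), take a lift $\xi$ of $x$ with $|\xi|_p\le2\eps$. By \eqref{eq-far}, the step $(\xi,\xi+\varphi_p)$ and its translate by $-\varphi_q$ are anchored at $p$, hence screened from $q$. So membership in $U_q$ and membership in $U_q+\bphi_q$ are unchanged.

For (c), suppose that $\tau_p$ changes and that $|p-k|\ge M/2$. One of the two values is not $*$. So $x$ has a lift $\xi$ such that $\xi$ and $\xi+\varphi_k$ are within $2\eps+\eps/2$ of $Z_p$ at $p$. If $q$ lies beyond $p$, as seen from $k$, then this step and its translate by $-\varphi_q$ are screened from $q$, so $\tau_q$ does not change. We count as in Lemma \ref{lem-sets}.

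We now use the sites where $\tau_q\ne*$ to store extra bits. For an infinite set $A\subset\N$, let $\Fin(A)$ be the set of its finite subsets. There is a bijection
\[h_A:\Fin(A)\times\{0,1\}\to\Fin(A)\]
such that $h_A(\emptyset,0)=\emptyset$ and $|h_A(B,u)\triangle B|\le2$. To see this, partition $\Fin(A)$ into infinite classes of diameter $2$. One class consists of the sets with at most one element, and the other sets are grouped according to $B\setminus\{\max B\}$. Then choose a bijection separately for each class.

Partition $Q$ into infinite sets $Q_0,Q_1,\ldots$, and put
\[A_i(x)=\{q\in Q_i\mid\tau_q(x)\ne*\},\qquad B_i(x)=\{q\in Q_i\mid\tau_q(x)=1\}.\]
By (a), each $A_i(x)$ is infinite and $\bigcup_iB_i(x)$ is finite. For $E\in H$, let $B_i'=h_{A_i(x)}(B_i(x),1_E(i))$, and define
\[F(x,E)=x+\sum_i\Big(\sum_{q\in B'_i}\bphi_q-\sum_{q\in B_i(x)}\bphi_q\Big).\]
The sum is finite. Repeated use of (b) gives $A_i(F(x,E))=A_i(x)$ and $B_i(F(x,E))=B_i'$. So $F:X\times H\to X$ is a bijection, whose inverse is obtained in the same way from the maps $h_A^{-1}$.

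In both directions, the $i$th correction term has length at most $2$. It depends only on the values $\tau_q$ for $q\in Q_i$ and, in the case of $F$, on $1_E(i)$. In the case of $F^{-1}$, these values also determine $1_E(i)$. By (c), moving along an edge affects at most three indices $i$. So $F$ and $F^{-1}$ are Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coker}]
By Proposition \ref{prop-split}, Lemma \ref{lem-HY} and Proposition \ref{prop-section},
\[X\cong X\times H\cong X\times Y\times H\cong Y\times H\cong H.\qedhere\]
\end{proof}

\subsection{Two obstructions}
We return to the regular sequence $R$.

\subsubsection{Filling loops}
The next lemma is the usual invariance of Dehn functions, in the form that we need.

\begin{lemma}\label{lem-fill}
If $\Cay_R$ is quasi-isometric to $H$, then there is $c$ such that every $y\in K$ is a sum of at most $c\|y\|^2$ elements of $K_{\le c}$.
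\end{lemma}
\begin{proof}
Let $f:\Cay_R\to H$ and $g:H\to\Cay_R$ be $c_0$-Lipschitz, with $|gf(x)-x|_R\le c_0$ for all $x$. For $x\in\Z$, choose $s(x)\in Y$ of norm $|x|_R$ with $\ev(s(x))=x$ and $s(-x)=-s(x)$. For an oriented edge $(B,B')$ of $H$, put $\omega(B,B')=s(g(B')-g(B))$, and extend $\omega$ additively to paths.

A closed path $\gamma$ of length $\ell$ in $H$ flips each coordinate an even number of times. We can sort these flips with at most $\ell^2$ transpositions, and the sorted path has $\omega=0$. Each transposition changes $\omega$ by its value on the boundary of a square. So $\omega(\gamma)$ is a sum of at most $\ell^2$ elements of $K_{\le4c_0}$.

Now write $y\in K$ as $y_1+\cdots+y_n$, where $n=\|y\|$ and each $y_i$ is of the form $\pm e_k$. Put $x_i=\ev(y_1+\cdots+y_i)$ and $u_i=s(gf(x_i)-x_i)$. Join $f(x_{i-1})$ to $f(x_i)$ by a path $\gamma_i$ of length at most $c_0$. Each element $y_i+u_i-u_{i-1}-\omega(\gamma_i)$ is a relation of norm at most $(c_0+1)^2$. Their sum is $y-\omega(\gamma)$, where $\gamma=\gamma_1\cdots\gamma_n$ is closed and has length at most $c_0n$.
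\end{proof}

\begin{proposition}\label{prop-fill}
If $\Cay_R$ is quasi-isometric to $H$, then $\theta$ is algebraic and $|\theta_i|\le1$ for all $i\ge2$.
\end{proposition}
\begin{proof}
The group $K$ has infinite rank, and by Lemma \ref{lem-fill} it is generated by some $K_{\le c}$. So $\theta$ is algebraic by Proposition \ref{prop-short}. The same two results give a constant $c'$ such that
\begin{equation}\label{eq-quadratic}
\|L^{-1}y\|\le c'\|y\|^2\qquad\text{for all }y\in K.
\end{equation}
Write $P=P_+P_-$ over $\R$, where $P_+$ collects the roots of modulus greater than $1$. Suppose that $\deg P_+\ge2$. Then there is a non-zero real polynomial $v$ of degree less than $\deg P_+$ such that $u=P_-v$ belongs to $K_0\otimes\R$, since this is a single linear condition. The power series $v/P_+$ has exponentially decaying coefficients, and $u-P\cdot(v/P_+)=0$. This provides a non-zero vector $\eta$, with exponentially decaying entries, such that $L\eta=0$.

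Round each entry of $N\eta$ to a nearest integer. We obtain $\eta_N\in Y$ with $\|\eta_N-N\eta\|=O(\log N)$. The relation $y=L\eta_N$ has norm $O(\log N)$, whereas $\|L^{-1}y\|\ge N\|\eta\|-O(\log N)$. This contradicts \eqref{eq-quadratic} for large $N$.
\end{proof}

\subsubsection{Salem numbers}
Here we assume that $\theta$ is algebraic and that $|\theta_i|\le1$ for all $i\ge2$, with equality for at least one $i$. We first show that most integers are long.

\begin{lemma}\label{lem-count}
For every $\gamma>0$ there is $\beta>0$ such that, for all large $n$, at most $e^{\gamma n}$ integers $x$ satisfy $|x|\le\theta^n$ and $|x|_R\le\beta n$.
\end{lemma}
\begin{proof}
Let $\beta\le1$. Write such an $x$ as $\ev(y'+t^nz)$, with $\deg y'<n$ and $\|y'\|+\|z\|\le\beta n$. There are at most $2^{\beta n}\binom{n+\lfloor\beta n\rfloor}{n}$ possibilities for $y'$, which is at most $e^{\gamma n/2}$ if $\beta$ is small.

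For $i\ge2$ we have $|z(\theta_i)|\le n$. Moreover
\[\alpha_1\theta^nz(\theta)=x-\ev(y')-\sum_{i\ge2}\alpha_i\theta_i^nz(\theta_i)=O(n\theta^n).\]
So all conjugates of the algebraic integer $z(\theta)$ are $O(n)$. This leaves $O(n^d)$ possibilities for $z(\theta)$, and $z(\theta)$ determines $\ev(t^nz)$.
\end{proof}

For $\alpha\in\R/\Z$, let $\xi_k=\xi_k(\alpha)$ be the representative of $r_k\alpha$ in $[-1/2,1/2)$. Note that $\sum_ip_i\xi_{k+i}\in\Z$ for all $k$.

\begin{lemma}\label{lem-homoclinic}
For every $T>0$ there is $N\ge1$ such that, for all $n$ and $\alpha$, if $\sum_{k<n}\xi_k^2\le T$, then $|\xi_k|<1/\|P\|$ for $N\le k\le n-N$.
\end{lemma}
\begin{proof}
Otherwise, shifting counterexamples and taking a pointwise limit gives a non-zero $\xi\in\ell^2(\Z)$ such that $|\xi_k|\le1/2$ and $y_k=\sum_ip_i\xi_{k+i}\in\Z$ for all $k$. The sequence $y$ is square summable, hence finitely supported. Almost everywhere on the unit circle,
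\[\sum_ky_kz^{-k}=P(z)\sum_k\xi_kz^{-k}.\]
The last series is in $L^2$. So the Laurent polynomial on the left vanishes at the roots of $P$ on the circle. As $P$ is monic and irreducible, it divides this polynomial in $\Z[z,z^{-1}]$. Thus $\xi$ has integer entries, so $\xi=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-salem}
Under the above assumption, $\Cay_R$ is not quasi-isometric to $H$.
\end{proposition}
\begin{proof}
Suppose that $f:\Cay_R\to H$ is a quasi-isometry. Fix an invariant mean $\mathbf m$ on $\Z$ and put $\psi(x)=\mathbf m_z|f(z+x)\triangle f(z)|$. For some $c$ we have
\[|x|_R/c-c\le\psi(x)\le c|x|_R.\]
The vectors $\Delta(z)=1_{f(z+1)}-1_{f(z)}$ are bounded in $\ell^2$, and the function $j\mapsto\mathbf m_z\langle\Delta(z+j),\Delta(z)\rangle$ is positive definite. By Herglotz's theorem, it is the Fourier transform of a finite positive measure $\nu$ on $\R/\Z$. For $x>0$ we get
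\[\psi(x)=\int\Big|\sum_{j=0}^{x-1}e^{2\pi\mathrm{i}j\alpha}\Big|^2d\nu(\alpha).\]
Since $\psi(r_k)\le c$ for all $k$, we have $\nu(\{0\})=0$. Let $d\mu=d\nu/\sin^2(\pi\alpha)$. Then, for all $x$ and $k$,
\begin{equation}\label{eq-spectral}
\psi(x)=\int\sin^2(\pi x\alpha)\,d\mu(\alpha),\qquad\int\xi_k^2\,d\mu\le c.
\end{equation}

Fix $\ell$ with $\theta^\ell>3$, and let $\beta$ be given by Lemma \ref{lem-count} for $\gamma=(\log2)/(2\ell)$. Let $\delta,T>0$ be arbitrary. By Dirichlet's theorem, there is $s\ge1$ such that $|\theta_i^s-1|\le\delta$ for all roots of modulus $1$. Put
\[v_k=r_{k+s}-r_k=\alpha_1(\theta^s-1)\theta^k+O(1).\]
Take $N$ as in Lemma \ref{lem-homoclinic}, and so large that $v_{k+\ell}\ge3v_k$ for $k\ge N$ and $\sum_{k\le n-N}r_k\le\theta^n$ for all $n$. For large $n$, let $N'=n-N-d+1$, and let $I$ be the set of multiples of $\ell$ in $[N,N'-s]$. Consider the random integer
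\[x=\sum_{k\in I}\pm v_k,\]
with independent uniform signs. Its $2^{|I|}$ values are distinct and at most $\theta^n$ in absolute value. By Lemma \ref{lem-count}, at least half of them have length greater than $\beta n$. Hence
\begin{equation}\label{eq-lower}
\mathbf E\,\psi(x)\ge\tfrac12(\beta n/c-c).
\end{equation}

We now bound this expectation from above. Put $F(\alpha)=\sum_{k<n}\xi_k^2$ and $F_k(\alpha)=\xi_k^2+\cdots+\xi_{k+d-1}^2$. By \eqref{eq-spectral}, the set where $F>T$ has $\mu$-measure at most $cn/T$.

Suppose that $F(\alpha)\le T$. For $N\le k\le n-N-d$, the integer $\sum_ip_i\xi_{k+i}$ has absolute value less than $1$, so it is zero. Thus $\xi_k=\sum_ia_i\theta_i^k$ for $N\le k\le n-N$, with some complex numbers $a_i$. Inverting a Vandermonde matrix gives $|a_i\theta_i^k|^2\le C_1F_k$ for $N\le k\le N'$, where $C_1$ depends only on $P$. Now
\[\xi_{k+s}-\xi_k=\sum_ia_i\theta_i^k(\theta_i^s-1).\]
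For $k\in I$, the square of the modulus of the $i$th term is at most
\[
C_1\delta^2F_k\ \text{ if }|\theta_i|=1,\qquad
4C_1|\theta_i|^{2(k-N)}F_N\ \text{ if }|\theta_i|<1,\qquad
C_1\theta^{2(k+s-N')}F_{N'}\ \text{ if }i=1.
\]
Summing over $k$, we obtain
\[\mathbf E\sin^2(\pi x\alpha)\le\pi^2\sum_{k\in I}(\xi_{k+s}-\xi_k)^2\le C_2(\delta^2F+F_N+F_{N'}),\]
where $C_2$ depends only on $P$. Integrating with \eqref{eq-spectral} gives
\[\mathbf E\,\psi(x)\le cn/T+C_2c(\delta^2n+2d).\]
Compare this with \eqref{eq-lower} and let $n\to\infty$. We get $\beta/(2c)\le c/T+C_2c\delta^2$. As $\beta$, $c$ and $C_2$ do not depend on $\delta$ and $T$, this is a contradiction.
\end{proof}

\subsection{Main theorem}
\begin{proof}[Proof of Theorem \ref{thm-pisot}]
Suppose that $\theta$ is a Pisot number. Then $\Cay_R=Y/LY$, the matrix $L$ is invertible on $\ell^1$ by Lemma \ref{lem-invertible}, and no $e_k$ is a relation. So $\Cay_R\cong H$ by Theorem \ref{thm-coker}. The second condition clearly implies the third.

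Suppose that $\Cay_R$ is quasi-isometric to $H$. By Proposition \ref{prop-fill} and Lemma \ref{lem-integral}, $\theta$ is an algebraic integer whose other conjugates have modulus at most $1$. By Proposition \ref{prop-salem}, none of them has modulus $1$.
\end{proof}

Theorem \ref{thm-pisot} decides whether $\Cay_R$ and $\Cay_{R'}$ are quasi-isometric whenever $R$ and $R'$ are regular and one of the two limits is a Pisot number. We do not know how to compare two regular sequences when neither limit is a Pisot number.

Theorem \ref{thm-coker} also applies to sequences without a limiting ratio. For instance, let $r_0=1$ and $r_{n+1}=b_nr_n$, where $(b_n)$ is any bounded sequence of integers $b_n\ge2$. The relations $Le_n=b_ne_n-e_{n+1}$ form a basis, and $L$ is invertible on $\ell^1$ by a Neumann series. So this sequence gives $H$ as well.

\section{Arbitrary generating sets}\label{sec-general}
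The infinite sets of positive integers that generate $\Z$ form a Borel subset $\mathcal G$ of $2^\N$. Quasi-isometry of the spaces $\Cay_A$ is an analytic equivalence relation on $\mathcal G$, since it asserts the existence of two maps $\Z\to\Z$ satisfying a Borel condition. Saying that it is \emph{complete} amounts to the following statement.

\begin{theorem}\label{thm-complete}
Let $E$ be an analytic equivalence relation on $2^\N$. There is a Borel map $x\mapsto A_x$ from $2^\N$ to $\mathcal G$ such that $xEy$ if and only if $\Cay_{A_x}$ and $\Cay_{A_y}$ are quasi-isometric.
\end{theorem}

We use the following normal form, which holds for all analytic quasi-orders. Finite sequences of the same length are added coordinatewise.

\begin{fact}[{\cite[Theorem 2.4]{LR}}]\label{fact-LR}
There is a tree $S$ on $2\times2\times\N$ such that:
\begin{enumerate}
\item $xEy$ if and only if there is $\gamma\in\N^\N$ with $(x|n,y|n,\gamma|n)\in S$ for all $n$;
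\item $(u,u,s)\in S$ whenever $u$ and $s$ have the same length;
\item if $(u,v,s)\in S$ and $(v,w,s')\in S$, then $(u,w,s+s')\in S$.
\end{enumerate}
\end{fact}

\subsection{The torus of a tree}
Fix an injection $j:2^{<\N}\to\N\setminus\{0\}$. Let $T$ be an infinite tree on $2\times\N$, ordered by extension. The \emph{label} of a node $a=(u,s)$ is $u$, and its \emph{scale} is $m_a=j(u)!$. For $v:T\to\R$, put
\[\|v\|_T=\sup\Big\{\sum_{a\in F}|v(a)|\ \Big|\ F\text{ a finite antichain of }T\Big\}.\]
This norm is monotone in $|v|$ and lies between the $\ell^\infty$ and $\ell^1$ norms. Let $V_T$ be the closure of the finitely supported functions for this norm, let $e_a$ be the unit vectors, and put
\[\Lambda_T=\bigoplus_{a\in T}m_a\Z e_a,\qquad\T_T=V_T/\Lambda_T.\]
We give $\T_T$ the quotient norm, also denoted by $\|\cdot\|_T$. By monotonicity, it is attained at any representative with $|v(a)|\le m_a/2$ for all $a$.

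\begin{lemma}\label{lem-realize}
There is $A(T)\in\mathcal G$, depending on $T$ in a Borel way, such that $\Cay_{A(T)}$ is quasi-isometric to $\T_T$.
\end{lemma}
\begin{proof}
List $T$ as $a_0,a_1,\ldots$, following a fixed enumeration of $(2\times\N)^{<\N}$. Put $\ell_n=m_{a_n}$ and $b_n=2^{n+4}\ell_n$. Define the regular sequence $(r_n)$ by $r_0=1$ and $r_{n+1}=b_nr_n$. Let $z\in\T_T$ be the point with coordinates $z(a_n)=\ell_n/r_{n+1}$, and put
\[A=A(T)=\{k\ge1\mid\|kz\|_T<1\}.\]
This depends on $T$ in a Borel way.

If $k=\sum_nd_nr_n$ with $0\le d_n<b_n$, then modulo $\ell_n$ the $n$th coordinate of $kz$ lies in the interval $[d_n\ell_n/b_n,(d_n+1)\ell_n/b_n)$, which has length $2^{-n-4}$. So every finitely supported point is within $1/8$ of some $kz$, and every point is within $1/4$ of some $kz$. Moreover the coordinates of $r_nz$ of index less than $n$ vanish, and the one of index $i\ge n$ is at most $2^{-i-4}$. So $A$ contains every $r_n$, and $A\in\mathcal G$.

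Clearly $\|kz\|_T\le|k|_A$. Conversely, cut a shortest segment from $0$ to $kz$ into $\lfloor4\|kz\|_T\rfloor+1$ pieces of length less than $1/4$. Replace each inner division point by a multiple of $z$ within $1/4$ of it. This shows that $|k|_A\le4\|kz\|_T+1$. So $k\mapsto kz$ is a quasi-isometry.
\end{proof}

\subsection{Winding numbers}
Let $T$ and $T'$ be two such trees, and suppose that $\T_T$ and $\T_{T'}$ are quasi-isometric. Choose maps $f:\T_T\to\T_{T'}$ and $g:\T_{T'}\to\T_T$ and an integer $c\ge1$ with the following properties: both maps send points at distance at most $1$ to points at distance at most $c$, and $gf$ is within $c$ of the identity. We also regard $f$ and $g$ as functions on $V_T$ and $V_{T'}$.

\begin{lemma}\label{lem-winding}
Let $b\in T'$ satisfy $m_b>4c$. There is $F_b:V_T\to\R$ such that $F_b(v)\equiv f(v)(b)\pmod{m_b}$, and $|F_b(v)-F_b(v')|\le c$ whenever $\|v-v'\|_T\le1$. There is a homomorphism $f_b:\Lambda_T\to m_b\Z$ such that $F_b(v+\lambda)=F_b(v)+f_b(\lambda)$. If $I$ is a finite antichain of such nodes, then
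\begin{equation}\label{eq-winding}
\sum_{b\in I}|f_b(\lambda)|\le c\|\lambda\|_T\qquad\text{for all }\lambda\in\Lambda_T.
\end{equation}
\end{lemma}
\begin{proof}
If $\|v-v'\|_T\le1$, let $\delta_b(v,v')$ be the representative of $f(v')(b)-f(v)(b)$ in $[-c,c]$. Around a quadrilateral with sides at most $1$, the sum of $\delta_b$ is a multiple of $m_b$ of absolute value at most $4c$, so it is zero. Every closed chain with steps at most $1$ is filled by such quadrilaterals, as one sees by shrinking it slowly to the origin. So we can define $F_b$ by summing $\delta_b$ along chains starting at the origin.

The function $\delta_b$ is invariant under $\Lambda_T$. Hence $F_b(v+\lambda)-F_b(v)$ does not depend on $v$, and it defines a homomorphism $f_b$ into $m_b\Z$. Finally $\|\lambda\|_T$ is an integer, and we can join $0$ to $\lambda$ by that many steps of length $1$. For each of them, $\sum_{b\in I}|\delta_b(v,v')|\le\|f(v')-f(v)\|_{T'}\le c$. This gives \eqref{eq-winding}.
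\end{proof}

In the same way, $g$ gives functions $G_a$ and homomorphisms $g_a$, for $a\in T$ with $m_a>4c$.

\begin{lemma}\label{lem-label}
Let $a=(u,s)\in T$ satisfy $j(u)>c$ and $m_a>(c+1)^2$. Then there is $b\in T'$ with label $u$ such that $f_b(m_ae_a)\ne0$.
\end{lemma}
\begin{proof}
Put $m=m_a$, and note that $m>4c$. For $0\le i\le m$, choose representatives $v_i\in V_{T'}$ of $f(ie_a)$ with $\|v_i-v_{i-1}\|_{T'}\le c$. Then $\lambda=v_m-v_0$ belongs to $\Lambda_{T'}$ and $\|\lambda\|_{T'}\le cm$. Moreover $\lambda(b)=f_b(me_a)$ whenever $m_b>4c$.

Since $gf$ is within $c$ of the identity, we can write $G_a(v_i)=i+n_im+\epsilon_i$, with $n_i\in\Z$ and $|\epsilon_i|\le c$. Also $|G_a(v_i)-G_a(v_{i-1})|\le c^2$. So $|n_i-n_{i-1}|m\le(c+1)^2<m$, and $n_i$ is constant. Therefore
\[g_a(\lambda)=m+\epsilon_m-\epsilon_0\ne0.\]
Hence there is $b\in T'$ with $\lambda(b)\ne0$ and $g_a(m_be_b)\ne0$. The first condition gives $m_b\le cm$. The second gives $m\le cm_b$, by \eqref{eq-winding} applied to $g$. As $m=j(u)!$ and $j(u)>c$, no other factorial lies within a factor $c$ of $m$. So $b$ has label $u$, and $f_b(me_a)=\lambda(b)\ne0$.
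\end{proof}

\begin{proposition}\label{prop-branch}
Let $x\in2^\N$. If $T$ has an infinite branch with labels $x|n$, then so does $T'$.
\end{proposition}
\begin{proof}
Let $a_n$ be the node with label $x|n$ on the given branch, and let $m_n$ be its scale. For all large $n$, Lemma \ref{lem-label} provides $b_n\in T'$ with label $x|n$ such that $|f_{b_n}(m_ne_{a_n})|\ge m_n$.

Let $I$ be a finite set of indices such that the nodes $b_n$, $n\in I$, form an antichain. Let $N$ be a common multiple of the $m_n$, $n\in I$, and put $\lambda=\sum_{n\in I}\pm Ne_{a_n}$, with independent uniform signs. The nodes $a_n$ form a chain, so $\|\lambda\|_T=N$. On the other hand, averaging over the sign of the $n$th term gives
\[\mathbf E|f_{b_n}(\lambda)|\ge|f_{b_n}(Ne_{a_n})|\ge N.\]
By \eqref{eq-winding}, we get $|I|\le c$. By Ramsey's theorem, infinitely many of the $b_n$ form a chain. They determine the required branch.
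\end{proof}

\subsection{Completeness}
\begin{proof}[Proof of Theorem \ref{thm-complete}]
Let $S$ be as in Fact \ref{fact-LR}. For $x\in2^\N$, put
\[T_x=\{(u,s)\mid(u,x|n,s)\in S,\text{ where }n\text{ is the length of }u\}.\]
This tree depends continuously on $x$, and it contains the branch $(x|n,0^n)_n$. Let $A_x=A(T_x)$. By Lemma \ref{lem-realize}, it is enough to show that $xEy$ if and only if $\T_{T_x}$ and $\T_{T_y}$ are quasi-isometric.

If the tori are quasi-isometric, then $T_y$ has a branch with labels $x|n$, by Proposition \ref{prop-branch}. This means that $xEy$.

Conversely, suppose that $xEy$, with witness $\gamma$. By Fact \ref{fact-LR}, the map $(u,s)\mapsto(u,s+\gamma|n)$, where $n$ is the length of $u$, is an order embedding of $T_x$ into $T_y$ that preserves labels. Since $yEx$, there is also such an embedding of $T_y$ into $T_x$. The Cantor--Schr\"oder--Bernstein construction gives a label-preserving bijection $T_x\to T_y$, together with a partition of $T_x$ into two sets on each of which this bijection is an order embedding. The induced linear map is isometric on the functions supported in either set. By monotonicity of the norms, it has norm at most $2$, and so does its inverse. It sends $\Lambda_{T_x}$ onto $\Lambda_{T_y}$. Hence $\T_{T_x}\cong\T_{T_y}$.
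\end{proof}

\end{document}
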